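\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bW}{\mathbf W}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Mfd}{\mathbf{Mfd}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Art}{\mathfrak{Art}}
\newcommand{\QSt}{\mathfrak{QSt}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ch}{Ch}
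\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Artin Stacks as Prolongations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi characterized \'etale stacks as the prolongations of stacks on the site of manifolds and local diffeomorphisms. We remove the hypothesis that the stacks be \'etale. For every $n$, the $\infty$-category of $n$-Artin stacks and local diffeomorphisms, over smooth, real analytic or complex manifolds, is equivalent to that of homotopy invariant sheaves on the site of Lie $n$-algebroids and \'etale maps. The equivalence is prolongation along the functor sending an algebroid to its base. In particular this $\infty$-category is an $\infty$-topos, and its terminal object is a higher analogue of the Haefliger stack. The case $n=0$ is Carchedi's theorem, and the case $n=1$ covers the stacks of all Lie groupoids. As an application, we obtain a stack such that submersions into it classify Lie algebroids.
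\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to characterize Artin stacks over manifolds as prolongations, and to determine the $\infty$-category which they form with their local diffeomorphisms.

\'Etale stacks, such as orbifolds and leaf spaces of foliations, are the stacks which are locally diffeomorphic to manifolds. Let $\Mfd^{et}$ be the site of manifolds and local diffeomorphisms. Carchedi \cite{Car1} proved that prolongation, that is, left Kan extension along $\Mfd^{et}\to\Mfd$, identifies stacks on $\Mfd^{et}$ with \'etale stacks and their local diffeomorphisms. The terminal object corresponds to the stack of Haefliger's groupoid of germs. Most differentiable stacks are out of reach of this theorem: if a point has an automorphism group of positive dimension, no local diffeomorphism from a manifold passes through it.

We therefore enlarge the site. Let $\Alg_n^{et}$ be the category of Lie $n$-algebroids (NQ-manifolds of degree $\le n$) and \emph{\'etale} maps, meaning maps which induce quasi-isomorphisms of tangent complexes. For $n=0$ this is $\Mfd^{et}$. For $n=1$ the objects are ordinary Lie algebroids, and the tangent complex is the anchor. A sheaf on $\Alg_n^{et}$ is \emph{invariant} if \'etale maps induce equivalences on its stalks. This is a form of homotopy invariance (Remark \ref{rmk:homotopy}), and it is automatic for $n=0$. Writing $b\cP$ for the base manifold of an algebroid $\cP$, we have a prolongation functor
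$$b_!:\Sh\left(\Alg_n^{et}\right)\to\St\left(\Mfd\right),\qquad b_!G=\colim_{\cP\to G}\,b\cP .$$
We show that the prolongations of invariant sheaves are exactly the $n$-Artin stacks (Definition \ref{dfn:artin}), a class which contains the stack of every Lie $n$-groupoid. Thus any moduli problem on Lie $n$-algebroids which is local and invariant under \'etale maps is solved by a unique Artin stack, and every Artin stack solves such a problem.

\subsection{Earlier work}
The theorem of \cite{Car1} was extended in \cite{Car2} to \'etale $\infty$-stacks, and to derived and spectral Deligne--Mumford stacks. Lurie axiomatized the situation through fractured $\infty$-topoi \cite[Chapter 20]{SAG}; see also \cite{Cl}. Over manifolds, these results concern only \'etale stacks.

For Artin stacks, the closest work is Pridham's \cite{Pr2}. He extends Artin $n$-stacks, fully faithfully, to functors on NQ-manifolds or their algebraic counterparts, and shows that these functors have \'etale atlases. The idea of using algebroids as \'etale charts is his, and our Proposition \ref{prop:compare}(2) is a version of his theorem, reproved in the form we need. The differentiation of higher Lie groupoids goes back to \v Severa \cite{Se}; see also \cite{CdH}. Tseng and Zhu \cite{TZ} integrate Lie algebroids by stacky groupoids. \v Severa and \v Sira\v n \cite{SS}, following Getzler \cite{Ge} and Henriques \cite{He}, integrate Lie $n$-algebroids locally, and Nuiten \cite{Nu} integrates morphisms. We develop the local Lie theory that we need from scratch, but claim no priority for the existence of differentiation or of local integration. What is new, to our knowledge, is Theorem \ref{thm:main} for $n\ge1$, together with its consequences.

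\subsection{Organization and main results}
Section \ref{sec:basic} contains the definitions and some normal forms. In Section \ref{sec:germs} we compare germs of algebroids with germs of stacks. In Section \ref{sec:prol} we pass from germs to stacks and prove the main result. Here $\Art_n^{et}$ denotes the $\infty$-category of $n$-Artin stacks and local diffeomorphisms, and $\Sh^{inv}$ denotes invariant sheaves.

\begin{thm}\label{thm:main}
For $0\le n\le\infty$, prolongation induces an equivalence of $\infty$-categories
$$b_!:\Sh^{inv}\left(\Alg_n^{et}\right)\stackrel{\sim}{\longrightarrow}\Art_n^{et}.$$
In particular, a stack is $n$-Artin if and only if it is the prolongation of an invariant sheaf on Lie $n$-algebroids.
\end{thm}

\begin{cor}\label{cor:topos}
$\Art_n^{et}$ is an $\infty$-topos, its inclusion into $\St(\Mfd)$ preserves colimits, and its terminal object is
$$\HH_n:=\colim_{\cP\in\Alg_n^{et}}b\cP .$$
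\end{cor}

By \cite{Car1,Car2}, $\HH_0$ is the Haefliger stack. Moerdijk \cite{Mo} showed that submersions into it classify foliations. In Section \ref{sec:examples} we prove the next case.

\begin{thm}\label{thm:classify}
For a manifold $M$, the space of submersions $M\to\HH_1$ is equivalent to the groupoid of Lie algebroids over $M$. More generally, for $G\in\Sh^{inv}(\Alg_1^{et})$, the space of submersions $M\to b_!G$ is equivalent to the space of pairs consisting of a Lie algebroid $A$ over $M$ and a section of $G$ over $A$.
\end{thm}

We also show there that invariance cannot be omitted from Theorem \ref{thm:main}, and that Corollary \ref{cor:topos} fails if one admits only the stacks of ordinary Lie groupoids.

Throughout, $n=\infty$ means that the degree is locally finite. We do not treat Lie $\infty$-groupoids whose tangent complex at a single point has homology in infinitely many degrees. Since we use flows of vector fields, we also make no claim about the topological and algebraic settings of \cite{Car1}.

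\subsection{Conventions}
$\Mfd$ is the category of smooth, of real analytic, or of complex manifolds, all Hausdorff and second countable, and $\KK$ is the ground field. We use the language of \cite{HTT}. Presheaves take values in spaces, and we identify objects with the presheaves they represent. Unless stated otherwise, a sheaf on a category of manifolds or algebroids is a hypercomplete sheaf for open covers, so that equivalences are detected on stalks. A \emph{stack} is a sheaf on $\Mfd$. A map of presheaves is \emph{surjective} if it is objectwise onto on $\pi_0$. \emph{Truncated} means $k$-truncated for some $k$.

\section{Artin Stacks and Higher Lie Algebroids}\label{sec:basic}

\subsection{Basic definitions}

A \textbf{graded manifold of degree $\le n$} is a manifold, its \textbf{base}, with a sheaf of graded commutative algebras which is locally freely generated over the functions by finitely many coordinates of degrees $1,\dots,n$. A \textbf{Lie $n$-algebroid} is such a graded manifold with a vector field $Q$ of degree $1$ satisfying $Q^2=0$. Morphisms preserve $Q$, and we write $\Alg_n$ for the resulting category. Lie $1$-algebroids are the graded manifolds $A[1]$ of ordinary Lie algebroids $A$ \cite{Va}. We put $\Alg=\Alg_\infty=\bigcup_n\Alg_n$ and call its objects \textbf{algebroids}. The inclusion $i:\Mfd\to\Alg$ is left adjoint to the base functor $b$.

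At $p\in b\cP$, the linear part of $Q$ makes the tangent space $T_p\cP$ a chain complex, whose part of degree $k$ is dual to the coordinates of degree $k$. As $p$ varies, these form a bounded complex of vector bundles. A morphism is a \textbf{submersion} at $p$ if it is onto on tangent complexes, and \textbf{\'etale} at $p$ if it is a quasi-isomorphism on them. Both conditions are open in $p$.

Let $\bN$ and $\bQ$ be the categories of pointed germs of graded manifolds and of algebroids. The point $*$ is a zero object of both. Let $\bW_n\subset\bQ$ consist of the germs of degree $\le n$ and their \'etale maps. If $F$ is a sheaf on $\Mfd$, $\Alg$ or $\Alg_n^{et}$, its stalks
$$\widehat F\left(\cP_p\right)=\colim_{U\ni p}F\left(\cP|_U\right)$$
form a presheaf on germs of manifolds, on $\bQ$ or on $\bW_n$ respectively. The functor $F\mapsto\widehat F$ is conservative, preserves colimits and finite limits, and sends a representable $\cP$ to $\coprod_p\cP_p$.

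For $F$ on $\Mfd$ or $\Alg$, restriction to the base point maps $\widehat F$ to the constant presheaf $F(*)$. Its fiber $F_x$ over a point $x$ is the \textbf{germ} of $F$ at $x$, so that $\widehat F\simeq\colim_{x\in F(*)}F_x$. A map of such sheaves is a \textbf{local diffeomorphism} if it is an equivalence on all germs. A map of stacks is a \textbf{submersion} if it is surjective on all germs. For manifolds these are the usual notions.

\begin{dfn}\label{dfn:artin}
A stack $X$ is \textbf{$0$-Artin} if there are local diffeomorphisms $M_\alpha\to X$ from manifolds which reach every point of $X$. For $1\le n<\infty$, it is \textbf{$n$-Artin} if there are submersions $M_\alpha\to X$ from manifolds, reaching every point, such that each $M_\alpha\times_XM_\beta$ is $(n-1)$-Artin. It is \textbf{$\infty$-Artin} if every point is reached by a local diffeomorphism from an $n$-Artin stack, for some finite $n$.
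\end{dfn}

The $0$-Artin stacks are the \'etale $\infty$-stacks of \cite{Car2}. So this is the inductive definition of geometric stacks \cite{Si}, started from \'etale stacks instead of manifolds. In particular the stack of a Lie groupoid is $1$-Artin, and that of a Lie $n$-groupoid is $n$-Artin; cf.\ \cite[\S4]{Pr1}.

\begin{dfn}
A presheaf on $\bQ$ or $\bW_n$ is \textbf{invariant} if it sends \'etale maps to equivalences. A sheaf $G$ on $\Alg_n^{et}$ is \textbf{invariant} if $\widehat G$ is.
\end{dfn}

\subsection{Normal forms}

By the inverse function theorem, submersions in $\bN$ are projections. Hence pullbacks along submersions exist in $\bN$ and $\bQ$. They are preserved by the tangent complex and by the forgetful functor $(-)^\sharp:\bQ\to\bN$. The latter has a right adjoint $T[1]$: if $N$ has coordinates $v^i$, then $T[1]N$ has coordinates $v^i$ and $dv^i=Qv^i$. We call the germs $T[1]N$ \textbf{contractible}, and the letter $C$ always denotes such a germ. A germ has \textbf{amplitude} $\le n$ if its tangent complex has no homology above degree $n$.

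Results like the following are well known; compare \cite{KLS} and \cite[\S3]{SS}.

\begin{lem}\label{lem:normal}
The following hold in $\bQ$.
\begin{enumerate}
\item A map $\cP\to\cR$ which is onto on $H_0$ of tangent complexes extends to a submersion $\cP\times C\to\cR$, with $C$ of degree at most that of $\cR$.
\item A submersion $\cE\to\cP\times C$ is isomorphic to the product of $C$ with its restriction $\cE_0\to\cP$.
\item An \'etale submersion is isomorphic to a projection $\cP\times C\to\cP$.
\item A germ of amplitude $\le n$ has the form $\cP_0\times C$, with $\cP_0$ of degree $\le n$.
\item If $\cR$ has degree $\le n$ and all coordinates of $N$ have degree $\ge n$, then every map $\cP\times T[1]N\to\cR$ factors uniquely through $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi_i$ be finitely many vector fields of negative degrees on a germ $\cE$. Let $C'$ have coordinates $w^i,dw^i$, with $|w^i|=-|\xi_i|-1$. The vector field
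$$V=\Big[Q,\sum w^i\xi_i\Big]=\sum\left(dw^i\,\xi_i\pm w^i[Q,\xi_i]\right)$$
on $\cE\times C'$ has degree $0$, commutes with $Q$, and vanishes along $\cE\times0$. Its flow exists up to time one near the base point: on the base it is an ordinary vector field with a zero there, and in each successive positive degree the flow equation is affine linear. The time-one flow, followed by the projection, is a morphism $a:\cE\times C'\to\cE$. It is the identity on $\cE\times0$, and its differential sends $\partial/\partial(dw^i)$ to the value of $\xi_i$ at the base point.

(1) Take $\cE=\cR$, and let the $\xi_i$ be the coordinate vector fields of negative degree. The image of $TC'$ in $T\cR$ is a subcomplex containing everything of positive degree, hence also the boundaries of degree $0$. So $\cP\times C'\to\cR\times C'\to\cR$ is a submersion.

(2) Let $v^i,dv^i$ be the coordinates of $C$, and let $\xi_i$ be a lift of $\partial/\partial(dv^i)$ to $\cE$. Then $C'\cong C$, and $a$ covers the translation $(v,dv)\mapsto(v+w,dv+dw)$. Its restriction $\cE_0\times C'\to\cE$ is a map over $\cP\times C$ which is bijective on tangent spaces.

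(3) Given an \'etale submersion $\cE\to\cP$, choose functions $v^i$ on $\cE$ such that the $v^i$ and $Qv^i$ give a basis of the acyclic complex $T^*\cE/T^*\cP$. They define an isomorphism $\cE\to\cP\times C$.

(4) Choose functions $v^i$ such that the $Qv^i$ give a basis of the coboundaries in $T^*\cP$. They define a submersion $\cP\to C$, so $\cP\cong\cP_0\times C$ by (2). The differential of $T\cP_0$ vanishes, so $\cP_0$ has degree $\le n$.

(5) Let $f$ be the map and $y$ a coordinate of $\cR$. For degree reasons $f^*y$ does not involve the $dv^i$. As this holds for all coordinates, neither does $f^*Qy=Qf^*y$. The coefficient of $dv^i$ in the latter is $\partial f^*y/\partial v^i$, which therefore vanishes.
\end{proof}

By (1) and (3), an \'etale map of germs is a zero section $\cP\to\cP\times C$ followed by a projection. So a presheaf on $\bQ$ or $\bW_n$ is invariant as soon as it inverts the projections $\cP\times C\to\cP$. By (5), germs of manifolds represent invariant presheaves on $\bQ$.

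\begin{rmk}\label{rmk:homotopy}
Let $I_0$ be the tangent algebroid of the open unit ball in $\KK$. For $k>0$ let $I_k=T[1]N$, where $N$ has one coordinate, of degree $k$. A sheaf $G$ on $\Alg_n^{et}$ is invariant if and only if
$$G(\cP)\to G(\cP\times I_k)$$
is an equivalence for all $\cP$ and all $0\le k<n$. Sufficiency follows by passing to stalks. Conversely, if $G$ is invariant, the sheaf it induces on $b(\cP\times I_k)$ is the inverse image of the one on $b\cP$. For $k>0$ the bases agree. For $k=0$, use that inverse image along a projection $M\times\mathbb R\to M$ is fully faithful \cite[\S A.2]{HA}.
\end{rmk}

\section{Artin Germs}\label{sec:germs}

\subsection{Geometric sheaves}

Declare a sieve in $\bQ$ to be covering if it contains a submersion. The sheaves, which here we do not hypercomplete, are the presheaves with \v Cech descent along submersions. They form an $\infty$-topos $\Sh(\bQ)$. In $\bN$ submersions have sections. Hence the analogous topology on $\bN$ is trivial, and representables on $\bQ$ are sheaves. Call a germ \textbf{elementary} if it has the form $M\times C$, with $M$ a germ of a manifold.

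\begin{lem}\label{lem:elem}
Evaluation at an elementary germ preserves colimits in $\Sh(\bQ)$. A map of sheaves is an effective epimorphism if and only if it is surjective on elementary germs. A map of truncated sheaves is an equivalence if it is one on elementary germs. A truncated sheaf $Z$ is invariant if $Z(M)\to Z(M\times C)$ is an equivalence for all $M$ and $C$.
\end{lem}

\begin{proof}
A submersion onto $M$ has a section, through its base. By Lemma \ref{lem:normal}(2), so has every submersion onto an elementary germ. Thus sheafification does not change values on elementary germs. By Lemma \ref{lem:normal}(1), every germ $\cP$ receives a submersion from an elementary germ $b\cP\times C$. This gives the first two claims. The third follows by applying the second to iterated diagonals. For the last, apply the third to $Z\to Z(-\times C)$.
\end{proof}

\begin{dfn}
Work in $\Sh(\bQ)$ or in $\Psh(\bN)$. A map $Y\to Z$ is a \textbf{$0$-cover} if, for every map $S\to Z$ from a representable, $Y\times_ZS\to S$ is a submersion of representables. For $m\ge1$ it is an \textbf{$m$-cover} if, for every such $S\to Z$, there is an $(m-1)$-cover $P\to Y\times_ZS$ from a representable such that $P\to S$ is a submersion. An object $Z$ is \textbf{$m$-geometric} if $Z\to*$ is an $m$-cover. In $\Sh(\bQ)$, \textbf{trivial $m$-covers} are defined in the same way, with \'etale submersions in place of submersions. We omit $m$ when its value is irrelevant.
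\end{dfn}

The following properties are formal, and are proved in Appendix \ref{sec:app}.

\begin{lem}\label{lem:covers}
\leavevmode
\begin{enumerate}
\item[(a)] $m$-covers are $(m+1)$-covers and effective epimorphisms, and are stable under base change and composition. The same holds for trivial $m$-covers, which are moreover surjective.
\item[(b)] If $P\to Y$ is an $(m-1)$-cover and the composite $P\to Y\to S$ is a submersion of representables, then $Y\to S$ is an $m$-cover.
\item[(c)] If the base change of $f$ along an effective epimorphism is an $m$-cover, then $f$ is a cover. In $\Psh(\bN)$ it is an $m$-cover.
\item[(d)] An effective epimorphism of representables is a submersion. An effective epimorphism of geometric objects is a cover.
\item[(e)] A geometric object $Z$ is truncated, and $Z(*)$ is contractible.
\end{enumerate}
\end{lem}

For $\cP\in\bQ$, let $\TT\cP$ be the Dold--Kan space of the tangent complex, so that $\pi_k\TT\cP=H_k(T\cP)$. Both $\TT$ and $(-)^\sharp:\bQ\to\Psh(\bN)$ send submersions to effective epimorphisms, and preserve pullbacks along them. So their colimit preserving extensions to $\Psh(\bQ)$, which we denote by the same symbols, factor through $\Sh(\bQ)$. The right adjoint of $(-)^\sharp$ is given by $(T[1]N)(\cP)=N(\cP^\sharp)$.

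\begin{lem}\label{lem:pull}
The functors $\TT$ and $(-)^\sharp$ preserve pullbacks along covers. The functor $(-)^\sharp$ preserves $m$-covers, and $T[1]$ sends $m$-covers to trivial $m$-covers.
\end{lem}

\begin{proof}
We use induction on $m$. Let $\phi$ be either of the first two functors, and let $Y\to Z$ be an $m$-cover. For $S\to Z$ with $S$ representable, write $Y_S=Y\times_ZS$. We claim that
$$\phi(Y_{S'})\simeq\phi(Y_S)\times_{\phi S}\phi S'$$
for every map of representables $S'\to S$. For $m=0$ this is known. Otherwise choose $P\to Y_S$ as in the definition, with \v Cech nerve $P_\bullet$. Each $P_k\to S$ is an $(m-1)$-cover, so the claim holds with $P_k$ in place of $Y_S$, and we pass to the colimit over $k$.

As $Z$ is the colimit of the representables over it, descent \cite[6.1.3.9]{HTT} now gives $\phi(Y_S)\simeq\phi Y\times_{\phi Z}\phi S$. The same then holds for any $Z'\to Z$, by writing $Z'$ as a colimit of representables.

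Next, $Y_S^\sharp\to S^\sharp$ is an $m$-cover, by induction and Lemma \ref{lem:covers}(b). Every map from a representable to $Z^\sharp$ factors through some $S^\sharp$, so $Y^\sharp\to Z^\sharp$ is an $m$-cover.

Finally, let $N'\to N$ be an $m$-cover. A map $\cS\to T[1]N$ from a germ factors through $T[1]\cS^\sharp$, so we may assume that $N$ is representable. Now use induction, and the fact that $T[1]$ sends submersions to \'etale submersions.
\end{proof}

\subsection{Charts}

\begin{lem}\label{lem:rep}
If $Z\in\Sh(\bQ)$ is geometric and $Z^\sharp$ is representable, then $Z$ is representable.
\end{lem}

\begin{proof}
Let $Z$ be $m$-geometric with $m\ge1$, and use induction on $m$. Take an $(m-1)$-cover $\cP\to Z$ from a germ, with \v Cech nerve $\cP_\bullet$. By Lemmas \ref{lem:pull} and \ref{lem:covers}(d), $\cP^\sharp\to Z^\sharp$ is a submersion with \v Cech nerve $\cP_\bullet^\sharp$. Each $\cP_k$ is $(m-1)$-geometric, hence representable by induction. The functions on $Z^\sharp$ are those functions on $\cP$ whose two pullbacks to $\cP_1$ agree, so they are preserved by $Q$. This makes $Z^\sharp$ a germ of an algebroid $\cR$, and $\cP\to\cR$ is a submersion with \v Cech nerve $\cP_\bullet$. Hence $Z\simeq|\cP_\bullet|\simeq\cR$.
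\end{proof}

The next proposition takes the place of differentiation. For the classifying sheaf of a Lie group $G$, its proof produces $T[1]G/G=\mathfrak g[1]$ in one step.

\begin{prop}\label{prop:diff}
Every geometric $Z\in\Sh(\bQ)$ receives a trivial cover from a germ.
\end{prop}

\begin{proof}
Put $DN=(T[1]N)^\sharp$ for $N\in\Psh(\bN)$, with counit $DN\to N$. By Lemma \ref{lem:pull}, $D$ preserves covers and pullbacks along them. We first show, by induction on $m$, that if $g:N'\to N$ is an $m$-cover of geometric objects, then so is
$$\delta_g:DN'\to N'\times_NDN .$$
Choose a cover $S\to N$ from a representable. The base change of $\delta_g$ along the cover $DS\to DN$ is $\delta_{g'}$, for $g':N'\times_NS\to S$. By Lemma \ref{lem:covers}(c) we may thus assume $N=S$. If $m=0$, then $g$ and $\delta_g$ are projections of germs. Otherwise choose an $(m-1)$-cover $h:P\to N'$ such that $gh$ is a submersion of representables, and consider
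$$DP\xrightarrow{\ \delta_h\ }P\times_{N'}DN'\longrightarrow P\times_SDS .$$
The first map is an $(m-1)$-cover, and the composite $\delta_{gh}$ is a submersion. So the second map is an $m$-cover, by Lemma \ref{lem:covers}(b). It is the base change of $\delta_g$ along $h$, so $\delta_g$ is an $m$-cover by Lemma \ref{lem:covers}(c).

Now $Z^\sharp$ is $m$-geometric for some $m$, and we prove the proposition by induction on this $m$. The case $m=0$ is Lemma \ref{lem:rep}. Otherwise choose an $(m-1)$-cover $g:P\to Z^\sharp$ from a representable, and use the unit $\eta:Z\to T[1]Z^\sharp$ to form
$$Z'=Z\times_{T[1]Z^\sharp}T[1]P .$$
By Lemma \ref{lem:pull}, $Z'\to Z$ is a trivial cover, so $Z'$ is geometric, and $Z'^\sharp\simeq Z^\sharp\times_{DZ^\sharp}DP$. Since $\eta^\sharp$ is a section of the counit, the base change of $\delta_g$ along $\eta^\sharp$ is a map $Z'^\sharp\to P$. It is an $(m-1)$-cover, so $Z'^\sharp$ is $(m-1)$-geometric. Apply the induction hypothesis to $Z'$.
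\end{proof}

\begin{dfn}
An \textbf{Artin germ} is an invariant geometric sheaf $Z$ on $\bQ$. It has \textbf{amplitude} $\le n$ if $\TT Z$ is $n$-truncated. A \textbf{chart} of a presheaf $Z$ on $\bQ$ is a map $\cP\to Z$ from a germ which is inverted by $\TT$. The charts of degree $\le n$ form a presheaf $\Ch_n(Z)$ on $\bW_n$.
\end{dfn}

Let $L$ be the reflection of $\Psh(\bQ)$ onto the invariant presheaves. Since $\TT$ inverts \'etale maps and preserves colimits, it inverts every map inverted by $L$.

\begin{prop}\label{prop:inverse}
Let $f:Y\to Z$ be a map in $\Sh(\bQ)$.
\begin{enumerate}
\item If $f$ is a trivial cover, then $Lf$ and $\TT f$ are equivalences.
\item If $Y,Z$ are geometric and $\TT f$ is an equivalence, so is $Lf$. In particular, if they are Artin germs, $f$ is an equivalence.
\item If $Y$ is geometric, $Z$ is an Artin germ and $\pi_0\TT f$ is onto, then $f$ is a cover.
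\item Every chart of an Artin germ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write the presheaf $Z$ as a colimit of representables, to reduce to the case that $Z$ is representable. Then use the definition, induction, and two-out-of-three.

For the rest, choose trivial covers $\cP\to Y$ and $r:\cR\to Z$ from germs; in (4) take $\cP=Y$. Since $r$ is surjective, $f$ lifts to $f':\cP\to\cR$. In case (2) the map $f'$ is \'etale, and the claim follows from (1).

In cases (3) and (4), extend $f'$ to a submersion $g:\cP\times C\to\cR$. The maps $rg$ and $\cP\times C\to\cP\to Y\to Z$ agree on $\cP\times0$, so they are homotopic, as $Z$ is invariant. Thus $f$ is an effective epimorphism, and Lemma \ref{lem:covers}(d) gives (3). In case (4), $g$ is an \'etale submersion and so has a section. Hence the surjection $r$ factors through $f$.
\end{proof}

Let $j:\bW_n\to\bQ$ be the inclusion and $j_!$ the left Kan extension of presheaves along it.

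\begin{prop}\label{prop:colim}
If $Z$ is an Artin germ of amplitude $\le n$, then $j_!\Ch_n(Z)\to Z$ is an equivalence. Moreover, $\Ch_n(Z)$ is invariant and its colimit is contractible.
\end{prop}

\begin{proof}
First let $n=\infty$. We show by induction on $m$ that $j_!\Ch_\infty(Y)\simeq Y$ for every $Y$ which receives a trivial $m$-cover $\cR\to Y$ from a germ. The conclusion is clear for representable $Y$. The terms $\cR_k$ of the \v Cech nerve map to $\cR$ by trivial $m$-covers. So each is representable or receives a trivial $(m-1)$-cover from a germ, and the conclusion holds for it. As $\cR\to Y$ is surjective, $Y\simeq|\cR_\bullet|$ as presheaves. As $\TT$ inverts $\cR_k\to Y$, the presheaf $\Ch_\infty(\cR_k)$ is the preimage of $\Ch_\infty(Y)$. Hence $\Ch_\infty(Y)\simeq|\Ch_\infty(\cR_\bullet)|$, and the conclusion follows for $Y$.

By Proposition \ref{prop:diff}, $Z$ is therefore the colimit of its charts, taken over the full subcategory of $\bQ/Z$ which they span. Let $n$ be finite. By Lemma \ref{lem:normal}(4), the domain of a chart has the form $\cP'\times T[1]N$, where $\cP'$ has degree $\le n$ and the coordinates of $N$ have degree $\ge n$. By invariance the chart descends uniquely to $\cP'$. By Lemma \ref{lem:normal}(5), this provides a left adjoint to the inclusion of the charts of degree $\le n$. That inclusion is thus cofinal, which proves the first claim.

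Invariance of $\Ch_n(Z)$ follows from that of $Z$. Since $*$ is initial in $\bQ$, the colimit of $\Ch_n(Z)$ is $(j_!\Ch_n(Z))(*)\simeq Z(*)\simeq*$.
\end{proof}

The next proposition takes the place of integration.

\begin{prop}\label{prop:int}
For every germ $\cR$, the presheaf $L\cR$ is an Artin germ, with chart $\cR\to L\cR$.
\end{prop}

\begin{proof}
We use induction on the amplitude $n$ of $\cR$. If $n=0$, then $\cR\cong M\times C$ and $L\cR\simeq M$. Let $n\ge1$, and take a submersion $\cB\to\cR$ from an elementary germ, with \v Cech nerve $\cB_\bullet$. By the long exact homology sequence, each $\cB_k$ has amplitude $\le n-1$. So $Z_\bullet=L\cB_\bullet$ is a simplicial Artin germ, and $Z_0$ is representable.

Its face maps are covers, by Proposition \ref{prop:inverse}(3). Suppose that $[k]=I\cup J$, where $I\cap J$ is a single vertex. Then $Z_k\to Z_I\times_{Z_0}Z_J$ is a map of Artin germs. By Lemma \ref{lem:pull} it is inverted by $\TT$, because the corresponding map for $\cB_\bullet$ is an isomorphism. So it is an equivalence, and $Z_\bullet$ is a groupoid object.

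Let $Z=|Z_\bullet|$ in $\Sh(\bQ)$. Then $Z_0\times_ZZ_0\simeq Z_1$, so $Z_0\to Z$ is a cover and $Z$ is geometric, by Lemma \ref{lem:covers}(c) and (b). On elementary germs $Z$ is computed objectwise, so it is invariant by Lemma \ref{lem:elem}. Finally, $\TT$ inverts $\cR\simeq|\cB_\bullet|\to Z$. Hence $L\cR\simeq Z$, by Proposition \ref{prop:inverse}(2).
\end{proof}

\section{The Prolongation Theorem}\label{sec:prol}

Write $j$ also for the inclusion $\Alg_n^{et}\to\Alg$. The restriction $i^*:\Sh(\Alg)\to\St(\Mfd)$ preserves colimits, as one sees on stalks, and sends $\cP$ to $b\cP$. So $b_!\simeq i^*j_!$, and we treat the two factors in turn.

\subsection{Sheaves with charts}

\begin{dfn}
Let $F$ be a sheaf on $\Alg$. A map $f:\cP\to F$ is a \textbf{chart at $p$} if $\cP_p\to F_{f(p)}$ is a chart, and a \textbf{chart} if this holds for all $p$. We call $F$ a \textbf{$Q$-stack} if its germs are Artin germs and every point is reached by a chart. Let $\QSt_n$ be the $\infty$-category of $Q$-stacks whose germs have amplitude $\le n$, and $\QSt_n^{et}$ its subcategory of local diffeomorphisms.
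\end{dfn}

\begin{lem}\label{lem:open}
Let $F$ be a $Q$-stack. A point whose germ has amplitude $\le n$ is reached by a chart of degree $\le n$. If $f:\cP\to F$ is a chart at $p$, it is a chart near $p$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:normal}(4), since being \'etale is an open condition. For the second, take a chart $\cR\to F$ through $f(p)$. By Proposition \ref{prop:inverse}(4), $f$ lifts near $p$ to a map $\cP\to\cR$. This map is \'etale at $p$, hence near $p$.
\end{proof}

For $F\in\QSt_n$, let $y^{et}F\subset j^*F$ be the sheaf of charts on $\Alg_n^{et}$. It is functorial for local diffeomorphisms.

\begin{thm}\label{thm:qstacks}
The functors $j_!$ and $y^{et}$ are inverse equivalences between $\Sh^{inv}(\Alg_n^{et})$ and $\QSt_n^{et}$.
\end{thm}

\begin{proof}
The natural map $j_!\widehat G\to\widehat{j_!G}$ is an equivalence for every sheaf $G$, since both sides preserve colimits and they agree on representables.

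Let $F\in\QSt_n$. By Lemma \ref{lem:open}, the presheaf of stalks of $y^{et}F$ is $\colim_{x\in F(*)}\Ch_n(F_x)$. By Proposition \ref{prop:colim}, $y^{et}F$ is invariant and the counit $j_!y^{et}F\to F$ is an equivalence on stalks.

Conversely, let $G$ be invariant. Invariant presheaves on $\bW_n$ are the same as spaces over the classifying space $|\bW_n|$, the total space being the colimit of the presheaf. Let $\Sigma$ be the colimit of $\widehat G$, and let $G_s$ be the fiber of $\widehat G$ over $s\in\Sigma$. Then $\widehat G\simeq\colim_{s\in\Sigma}G_s$, and each $G_s$ is invariant with contractible colimit.

Choose $\cR\in\bW_n$ with $G_s(\cR)$ nonempty. By Propositions \ref{prop:int} and \ref{prop:colim}, $\Ch_n(L\cR)$ is also invariant, has contractible colimit, and is nonempty at $\cR$. So both presheaves correspond to the point $\cR$ of $|\bW_n|$, and
$$G_s\simeq\Ch_n(L\cR),\qquad j_!G_s\simeq L\cR .$$
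In particular, the unit identifies $G_s$ with $\Ch_n(j_!G_s)$.

Now $\widehat{j_!G}\simeq\colim_{s\in\Sigma}j_!G_s$, and each $j_!G_s$ is contractible at $*$. Hence the space of points of $j_!G$ is $\Sigma$, and its germ at $s$ is the Artin germ $j_!G_s$. It follows that the unit $G\to j^*j_!G$ sends sections of $G$ to charts, and that these reach every point. So $j_!G\in\QSt_n$, and $G\to y^{et}j_!G$ is an equivalence on stalks.

Finally, a map $G\to G'$ of invariant sheaves induces maps $G_s\to G'_{s'}$. These are equivalences, because both total spaces are contractible. So $j_!G\to j_!G'$ is a local diffeomorphism.
\end{proof}

\subsection{Comparison with Artin stacks}

Let $\mathfrak E\subset\Sh(\Alg)$ be the $\infty$-topos of hypercomplete sheaves for the finer topology generated by jointly surjective families of submersions, and let $a$ be the reflection onto $\mathfrak E$. As in Lemma \ref{lem:elem}, a map from an elementary germ lifts through any covering family, and every germ receives a submersion from an elementary one. So the stalks at elementary germs are unchanged by $a$, and they form a conservative family of points of $\mathfrak E$.

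Let $X\mapsto\widetilde X$ be the left adjoint of $i^*:\mathfrak E\to\St(\Mfd)$. It sends each manifold to itself. For every elementary germ, the natural map
\begin{equation}\label{eq:stalk}
\widehat X(M)\longrightarrow\widehat{\widetilde X}(M\times C)
\end{equation}
is an equivalence, since both sides preserve colimits in $X$ and they agree on manifolds. Hence $X\simeq i^*\widetilde X$, and $X\mapsto\widetilde X$ is fully faithful and preserves finite limits.

The functor $i^*:\mathfrak E\to\St(\Mfd)$ also preserves colimits, and its right adjoint sends $X$ to $X\circ b$. Let $u:\widetilde X\to X\circ b$ be the unit, given by restriction to the base.

\begin{lem}\label{lem:ext}
\leavevmode
\begin{enumerate}
\item If $X'\to X$ is a local diffeomorphism, so is $\widetilde X'\to\widetilde X$.
\item If all germs of $X$ are $k$-truncated, then all germs of $\widetilde X$ are truncated invariant sheaves on $\bQ$.
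\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{eq:stalk}), $\widetilde X'\to\widetilde X$ is the base change along $u$ of the local diffeomorphism $X'\circ b\to X\circ b$.

(2) On an elementary stalk, $u$ is a map between spaces which have $k$-truncated fibers over $X(*)$. So $u$ is $k$-truncated. In particular the germs of $\widetilde X$ are truncated.

Let $\cP'\to\cP$ be a submersion and $p'\in b\cP'$. For a neighborhood $V$ of $p'$, let $V_\bullet$ be the augmented \v Cech nerve of $\cP'|_V$ over its open image. Then
$$u:\widetilde X(V_\bullet)\to X(bV_\bullet)$$
is a map of limit diagrams. We must show that the source remains a limit diagram in the colimit over shrinking $V$. The target does, because the germ of $b\cP'\to b\cP$ at $p'$ has a section. It remains to treat the fibers over a point in the augmentation degree. These form a filtered colimit of limit diagrams of $k$-truncated spaces, and totalizations of $k$-truncated spaces commute with filtered colimits.

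Thus the stalks of $\widetilde X$ form a sheaf on $\bQ$, and so does each germ $\widetilde X_x$. Invariance follows from (\ref{eq:stalk}) and Lemma \ref{lem:elem}.
\end{proof}

\begin{prop}\label{prop:compare}
Let $0\le n\le\infty$.
\begin{enumerate}
\item If $F\in\QSt_n$, then $i^*F$ is $n$-Artin, and every chart $\cP\to F$ restricts to a submersion $b\cP\to i^*F$.
\item If $X$ is $n$-Artin, then $\widetilde X\in\QSt_n$.
\end{enumerate}
\end{prop}

\begin{proof}
We first treat finite $n$, by induction.

(1) Let $\cP\to F$ be a chart with base $M$. Each $M_p\to F_x$ is onto on $\pi_0\TT$, so it is a cover by Proposition \ref{prop:inverse}(3). By Lemma \ref{lem:elem}, $M\to i^*F$ is a submersion. If $n=0$, every point is reached by a chart from a manifold, and such a chart is a local diffeomorphism by Proposition \ref{prop:inverse}(2).

For $n\ge1$ it suffices to show that $R=M\times_FM'$ lies in $\QSt_{n-1}$, for every map $M'\to F$ from a manifold. The germ of $R$ at a point $r$ has the form $M_p\times_{F_x}M'_{p'}$, so it is an Artin germ. By Proposition \ref{prop:inverse}(4), $M'_{p'}\to F_x$ lifts to $\cP_p$. Extend $M_p\to\cP_p$ to a submersion $M_p\times C\to\cP_p$. By invariance, the two maps from $M_p\times C$ to $F_x$, through $\cP_p$ and through $M_p$, are homotopic.

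Represent these maps and homotopies on small neighborhoods, writing $\cB$ for the representative of $M_p\times C$. After shrinking $M'$ we obtain a map
$$\cB\times_{\cP}M'\longrightarrow M\times_FM'$$
which reaches $r$. Here $\cB\to\cP$ is a submersion, $\cB\to M$ is \'etale, and $\cP\to F$ is a chart. By Lemma \ref{lem:pull}, the map is a chart at every point. Its domain has amplitude $\le n-1$, by the long exact homology sequence.

(2) By induction, the germs of an $n$-Artin stack are $n$-truncated. Indeed, for $n\geq 1$ there is a surjection $M_p\to X_x$ such that $M_p\times_{X_x}M_p$ is a germ of an $(n-1)$-Artin stack. So Lemma \ref{lem:ext}(2) applies. Let $M\to X$ be one of the maps of Definition \ref{dfn:artin}, sending $p$ to $x$. If $n=0$, then $M_p\to\widetilde X_x$ is an equivalence by (\ref{eq:stalk}) and Lemma \ref{lem:elem}, and we are done.

Let $n\ge1$. For the same reasons, $M_p\to\widetilde X_x$ is an effective epimorphism. Since extension preserves finite limits, $R=M\times_{\widetilde X}M$ lies in $\QSt_{n-1}$ by induction. So $M_p\times_{\widetilde X_x}M_p$ is geometric. By Lemma \ref{lem:covers}(d) and (c), $M_p\to\widetilde X_x$ is a cover. Hence $\widetilde X_x$ is an Artin germ.

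By Proposition \ref{prop:diff} it has a chart $\cP_q\to\widetilde X_x$, and there is a trivial cover $\cB_e\to\cP_q\times_{\widetilde X_x}M_p$ from a germ. Then $\cB_e\to\cP_q$ is a submersion, and $\cB_e\to M_p$ is \'etale by Lemma \ref{lem:pull}. Pass to representatives. We get a map $f:\cP\to\widetilde X$, a submersion $\cB\to\cP$ and an \'etale map $\cB\to M$, forming a commutative square over $\widetilde X$. This square induces
$$g:\cB\times_{\cP}\cB\to R .$$
We claim that $f$ is a chart near $q$. Let $e'\in b\cB$ have images $q',p',x'$. The space $A=\TT\cB_{e'}\simeq\TT M_{p'}$ maps to both $Y=\TT\cP_{q'}$ and $Y'=\TT\widetilde X_{x'}$, and both maps are onto on $\pi_0$. So $Y\to Y'$ is an equivalence if and only if $A\times_YA\to A\times_{Y'}A$ is one. By Lemma \ref{lem:pull}, this says that $f$ is a chart at $q'$ if and only if $g$ is a chart at $(e',e')$. The latter holds for $e'=e$, hence for all nearby $e'$, by Lemma \ref{lem:open} applied to $R$. Since submersions are open, the claim follows.

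So $\widetilde X$ is a $Q$-stack. The germ of $\cB\times_\cP\cB$ at $(e,e)$ has amplitude $\le n-1$ and $\cB_e$ has amplitude $0$. Hence $\cP_q$ has amplitude $\le n$.

Finally let $n=\infty$. Then (2) follows from the finite case and Lemma \ref{lem:ext}(1). In (1), the statement on charts was proved above without any bound on $n$. Let $F_{\le k}\subset F$ consist of the maps which reach only points of amplitude $\le k$. Any map to $F$, near a point sent to one of amplitude $\le k$, factors through a chart of degree $\le k$, by Lemma \ref{lem:open} and Proposition \ref{prop:inverse}(4). So $F_{\le k}\to F$ is a local diffeomorphism and $F_{\le k}\in\QSt_k$. Every point lies in some $F_{\le k}$, so $i^*F$ is $\infty$-Artin.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:compare}(2), $X\mapsto\widetilde X$ is a fully faithful functor from $n$-Artin stacks to $\QSt_n$. We show that it is essentially surjective. Let $F\in\QSt_n$ and $X=i^*F$, which is $n$-Artin by Proposition \ref{prop:compare}(1). Since $i^*aF\simeq X$, there are maps
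$$F\longrightarrow aF\longleftarrow\widetilde X .$$
Both are equivalences on elementary stalks, the second by (\ref{eq:stalk}) and the invariance of the germs of $F$. So the second is an equivalence in $\mathfrak E$. The resulting map $F\to\widetilde X$ is an equivalence on points. On germs it gives maps of Artin germs which are equivalences on elementary germs, hence equivalences by Lemma \ref{lem:elem}. So $F\simeq\widetilde X$.

Thus $i^*$ is an equivalence from $\QSt_n$ to $n$-Artin stacks. It preserves local diffeomorphisms, and so does its inverse, by Lemma \ref{lem:ext}(1). Now compose with the equivalence of Theorem \ref{thm:qstacks}.
\end{proof}

The proof shows that the inverse of $b_!$ sends an Artin stack $X$ to the sheaf of charts of $\widetilde X$.

\begin{proof}[Proof of Corollary \ref{cor:topos}]
By definition,
$$\Sh^{inv}\left(\Alg_n^{et}\right)\simeq\Sh\left(\Alg_n^{et}\right)\times_{\Psh(\bW_n)}\Psh\left(|\bW_n|\right).$$
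This is a fiber product of $\infty$-topoi along functors which preserve colimits and finite limits, so it is an $\infty$-topos \cite[\S6.3.2]{HTT}. It is closed under colimits in $\Sh(\Alg_n^{et})$ and contains the terminal sheaf. The functor $b_!$ preserves colimits and sends the terminal sheaf to $\HH_n$.
\end{proof}

\begin{rmk}
Invariance can be built into the prolongation functor. By Remark \ref{rmk:homotopy} the invariant sheaves are reflective, with reflection $\ell$, say. Put $\Pi\cP=b_!\ell\cP$. Then $b_!\ell$ preserves colimits, so it is the prolongation along $\Pi:\Alg_n^{et}\to\St(\Mfd)$. Its essential image, on all of $\Sh(\Alg_n^{et})$, consists exactly of the $n$-Artin stacks.
\end{rmk}

\subsection{Some examples}\label{sec:examples}

We begin with the stack $\HH_1$.

\begin{proof}[Proof of Theorem \ref{thm:classify}]
Let $A$ be a Lie algebroid over an open subset $U\subset M$, and let $g\in G(A[1])$. By Theorem \ref{thm:qstacks}, $g$ gives a chart $A[1]\to j_!G$. By Proposition \ref{prop:compare}(1), this restricts to a submersion $U\to b_!G$. We obtain a map of sheaves on $M$ from pairs $(A,g)$ to submersions, and we examine its stalk at $p$.

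The stalk of $b_!G$ at $M_p$ is $(j_!\widehat G)(M_p)$. This is the classifying space of the $\infty$-category of triples
$$\left(B[1]\in\bW_1,\quad f:M_p\to B[1],\quad g\in\widehat G(B[1])\right).$$
The triples for which $f$ is onto on $H_0$ form a union of components $\mathcal T$. The germ of any submersion lies in $|\mathcal T|$. Indeed, for a submersion the map from the base of $B$ to $L(B[1])$ factors through $M_p$, and this map is onto on $\pi_0\TT$.

Let $\mathcal T_0\subset\mathcal T$ consist of the triples in which $B$ has base $M_p$ and $f$ is the inclusion. An \'etale map of Lie algebroids covering the identity is an isomorphism, by the five lemma. So $\mathcal T_0$ is an $\infty$-groupoid, namely the stalk of the sheaf of pairs.

For a triple in $\mathcal T$, the map $f$ is transverse to the anchor. So the pullback algebroid $f^!B$ over $M_p$ exists, and $f^!B\to B$ is \'etale. By its universal property, this construction is right adjoint to the inclusion $\mathcal T_0\subset\mathcal T$. Hence $\mathcal T_0\to|\mathcal T|$ is an equivalence. It factors through the stalk of the sheaf of submersions, which is a union of components of $|\mathcal T|$, and the result follows.
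\end{proof}

\begin{ex}
Invariance cannot be omitted from Theorem \ref{thm:main} when $n\ge1$. The inclusion of the origin $*\to T[1]\KK$ is \'etale. The pushout of two copies of it in $\Sh(\Alg_n^{et})$ prolongs to the stack $\KK\sqcup_*\KK$. A map from a germ of a manifold to the germ at the crossing point factors through one of the two branches. So no submersion from a manifold reaches that point, and the stack is not Artin.
\end{ex}

\begin{ex}
The stacks of ordinary Lie groupoids, with their local diffeomorphisms, have no terminal object. To see this, suppose that $Z$ is one. The germ of $BG$ depends only on the local group of $G$, so $B\KK\to B(\KK/\lambda\mathbb Z)$ is a local diffeomorphism for every $\lambda\in\KK$. The local diffeomorphism $B\KK\to Z$ must factor through all of these. The induced homomorphism from $\KK$ to an isotropy Lie group of $Z$ therefore kills every $\lambda$. But it has to be bijective on germs at the identity, a contradiction.

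So the theorem of \cite{Car1} has no extension in which these stacks alone, with their local diffeomorphisms, form a topos. By Theorem \ref{thm:main}, it does extend once the arrows of a groupoid are allowed to form an \'etale stack.
\end{ex}

\appendix

\section{Formal Properties of Covers}\label{sec:app}

We prove Lemma \ref{lem:covers}, by the usual arguments for geometric stacks \cite{Si}. The letters $P$ and $S$ denote representables, and $Y_S=Y\times_ZS$.

(a) Stability under base change is built into the definition. Identities are $0$-covers, so $m$-covers are $(m+1)$-covers by induction. Let $X\to Y\to Z$ be $m$-covers with $m\ge1$, the case $m=0$ being clear. Given $S\to Z$, choose $P\to Y_S$ and then $P'\to X\times_YP$ as in the definition. The composite $P'\to X\times_YP\to X_S$ is an $(m-1)$-cover by induction, and $P'\to S$ is a submersion. So $X\to Z$ is an $m$-cover. If $Y\to Z$ is a cover, every $S\to Z$ lifts to $Y$ after a submersion $P\to S$, so $Y\to Z$ is an effective epimorphism. The same arguments apply to trivial covers. For these, $P\to S$ has a section by Lemma \ref{lem:normal}(3), which gives surjectivity.

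(b) Given $S'\to S$, use the representable $P\times_SS'$.

(c) Let $f:Y\to Z$ and $S\to Z$. There is a submersion $S'\to S$ such that $S'\to Z$ lifts through the given epimorphism, and then $Y_{S'}\to S'$ is an $m$-cover. In $\Psh(\bN)$ we can take $S'=S$. In general, we may assume $m\ge1$ and choose $P\to Y_{S'}$ as in the definition. Then $P\to Y_{S'}\to Y_S$ is an $(m-1)$-cover, and $P\to S$ is a submersion.

(d) If $P'\to P$ is an effective epimorphism, some submersion onto $P$ factors through it, so it is a submersion. Let $Y\to Z$ be an effective epimorphism of geometric objects, and choose a cover $P\to Z$. Then $Y_P$ is geometric by (a), so there is a cover $P'\to Y_P$. The composite $P'\to P$ is an effective epimorphism, hence a submersion. Now apply (b) and (c).

(e) We show by induction that $m$-covers are $m$-truncated and are equivalences at $*$. This is clear for $m=0$. Otherwise, $P\to Y_S$ is an $(m-1)$-truncated effective epimorphism from a $0$-truncated object, so $Y_S$ is $m$-truncated. Moreover $Y_S(*)\simeq P(*)$ is contractible. \qed

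\end{document}
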